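# POLYNOMIAL RATES FOR LOW FREQUENCY ESTIMATION OF A LÉVY PROCESS FROM HIGHS AND CLOSES

Claude

*Autonomous unpublished manuscript*

When the characteristic function of a Lévy process decays exponentially, low frequency observations determine its fractional order and its Lévy density only at logarithmic rates. We show that this severe ill-posedness disappears if the maximum over each sampling period is recorded as well. For every such process with nonmonotone paths and a finite moment of some positive order, the characteristic exponent is estimated at frequency $u$ with an error of order $(1+|u|)^3/\sqrt n$. The construction rests on an exact linear identity between the exponent and the joint law of the high and the close. Polynomial minimax rates are derived for the Lévy density and for the fractional order, with and without a diffusion part. The fractional order estimate adapts to the order and keeps its rate under an unknown independent time change with bounded speed.

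**1. Introduction.** The long price records to which exponential Lévy models are fitted are sampled at a fixed frequency, typically once a day. A daily return mixes the diffusion part with an unknown number of jumps, and separating them is a deconvolution problem. Its difficulty is governed by the decay of the characteristic function. This decay is exponential in a power of the frequency for every model with a diffusion part and for the regular Lévy processes of exponential type (RLE) of Boyarchenko and Levendorskiĭ (2002).

The statistical consequences are well understood. In the presence of a diffusion part, a Lévy density of smoothness $s$ can be recovered only at the rate $(\log n)^{-s/2}$; see Belomestny and Reiss (2006) for option data, and Neumann and Reiss (2009) and Gugushvili (2012) for the corresponding time series problems. The starting point of this paper is Belomestny (2010), who studied the fractional order, or Blumenthal–Getoor index, $\alpha$. If $\alpha\le\overline\alpha$ and the jump part of the exponent equals $-\eta|u|^\alpha(1+O(|u|^{-\varkappa}))$, his spectral estimate converges at the rate $(\log n)^{-\varkappa/\overline\alpha}$ without a diffusion part and $(\log n)^{-\varkappa/2}$ with one. He also showed that these rates are essentially optimal. Polynomial rates for $\alpha$ are known when the sampling step tends to zero [Aït-Sahalia and Jacod (2009), Reiss (2013), Bull (2016), Mies (2020)], but such data are often unavailable.

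A daily record, however, usually reports the highest price of the day along with the closing price. In this paper we prove that this one additional number makes the problem only mildly ill-posed. The rates for $n$ days are as follows.

| Target | Closes | Highs and closes |
|---|---|---|
| Lévy density of smoothness $s$ | $(\log n)^{-s/2}$ | $n^{-s/(2s+7)}$ |
| $\alpha$, no diffusion part | $(\log n)^{-\varkappa/\overline\alpha}$ | $n^{-\varkappa/(2\varkappa+\alpha/2)}$ |
| $\alpha$, with a diffusion part | $(\log n)^{-\varkappa/2}$ | $n^{-\varkappa/(2\varkappa+5-2\alpha)}$ |

Each rate in the last column is proved to be minimax over a class specified below. Our main result, Theorem 4.3, concerns the whole characteristic exponent. It requires no symmetry, no smoothness of the Lévy measure and no stable-like behavior of small jumps. It excludes monotone processes, for which the high is a function of the close.

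Highs and lows have long been used to reduce the variance of Brownian volatility estimates [Parkinson (1980), Garman and Klass (1980), Rogers and Satchell (1991)]. The gain there is a constant factor. Closer to our problem, Nieman, Mandjes and Ravner (2022) estimate the exponent of a storage system with subordinator input from discrete workload observations, and Rosenbaum and Tankov (2011) estimate $\alpha$ from the exit times of shrinking intervals. We know of no earlier minimax theory for Lévy processes observed through their highs.

Several ingredients come from elsewhere. Moment conditions expressing that a generator commutes with its semigroup go back to Hansen and Scheinkman (1995); our identity applies this idea to the process killed on a half-line. The link between the law of the supremum near zero and the Wiener–Hopf factors is developed in Kwaśnicki, Małecki and Ryznar (2013) and Chaumont and Małecki (2016), and for barrier options in Boyarchenko, de Innocentis and Levendorskiĭ (2011). We need, and prove, uniform versions with remainders and at complex arguments.

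The paper is organized as follows. Section 2 defines the model classes and Section 3 the observations. Section 4 treats the characteristic exponent and the Lévy density, and Section 5 the fractional order. All proofs are in the Appendix.

## 2. Lévy processes and their suprema.

We write $\langle u\rangle=1+|u|$ and define $\widehat g$ by $g(x)=\int\widehat g(v)e^{\mathrm ivx}\,dv$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are uniform over the class under consideration.

2.1. *Spectral properties.* Let $X$ be a Lévy process with $\mathrm E e^{\mathrm iuX_t}=e^{t\psi(u)}$, where

$$\psi(u)=\mathrm i\mu u-\frac{a^2u^2}2+\int(e^{\mathrm iux}-1-\mathrm iux1_{\{|x|\le1\}})\,\nu(dx),\tag{2.1}$$

and put $\Psi=-\psi$. For $\beta\in(0,2]$, $p\in(0,1)$ and $R\ge1$, let $\mathcal P=\mathcal P(\beta,p,R)$ be the class of processes such that

- (P1) $|\mu|+a^2+\int(x^2\wedge|x|^p)\,\nu(dx)\le R$;
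- (P2) $\operatorname{Re}\Psi(u)\ge|u|^\beta/R-R$ for all $u$;
- (P3) $\mathrm P(X_1>1/R)\ge1/R$ and $\mathrm P(X_1<-1/R)\ge1/R$.

Condition (P2) is the exponential decay responsible for severe ill-posedness. Condition (P3) holds for some $R$ exactly when the paths are not monotone [Sato (1999), Theorem 24.11]. From (P1) we get

$$|\Psi(u)|\lesssim\langle u\rangle^2,\qquad|\Psi(u+h)-\Psi(u)|\lesssim\langle u\rangle|h|^p,\quad|h|\le1,\tag{2.2}$$

and, by the maximal inequality of Pruitt (1981),

$$\mathrm P\Big(\sup_{s\le t}|X_s|\ge x\Big)\lesssim t(x^{-2}+x^{-p}).\tag{2.3}$$

2.2. *Fractional order.* Fix $0<\varkappa<\underline\alpha<\overline\alpha<2$ and $p<1\wedge\underline\alpha$. Following Belomestny (2010), consider exponents of the form

$$\Psi(u)=\frac{a^2u^2}2-\mathrm ibu+\eta|u|^\alpha\tau(u),\qquad|\tau(u)-1|\le R|u|^{-\varkappa},\quad|u|\ge1,\tag{2.4}$$

with $\alpha\in[\underline\alpha,\overline\alpha]$, $\eta\in[1/R,R]$ and $|b|\le R$. The number $\alpha$ is the fractional order. We use two classes of processes satisfying (2.4):

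- $\mathcal A_0$ consists of those in $\mathcal P(\underline\alpha,p,R)$ with $a=0$, and with $b=0$ unless $\varkappa\le2\alpha-2$;
- $\mathcal A_1$ consists of those in $\mathcal P(2,p,R)$ with $a^2\ge1/R$.

The growth exponent of $\Psi$ is denoted by $\alpha_*$. Thus $\alpha_*=\alpha$ on $\mathcal A_0$ and $\alpha_*=2$ on $\mathcal A_1$. The drifts excluded from $\mathcal A_0$ are treated in Remark 4.1.

2.3. *Wiener–Hopf factorization.* Put

$$H_t=\sup_{s\le t}X_s,\qquad D_t=H_t-X_t,\qquad\Phi_t(\lambda,\xi)=\mathrm Ee^{-\lambda H_t-\xi D_t},$$

and $(H,D)=(H_1,D_1)$. We use the following classical facts [Bertoin (1996), Chapter VI]. By time reversal, replacing $X$ with $-X$ interchanges the two coordinates in the law of $(H_t,D_t)$. We call this duality. If $e_q$ is an independent exponential time of rate $q$, then $H_{e_q}$ and $D_{e_q}$ are independent. Their Laplace transforms are, respectively,

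$$\phi_q^\pm(\lambda)=\exp\int_0^\infty\frac{e^{-qt}}t\,\mathrm E[e^{-\lambda|X_t|}-1;\ \pm X_t>0]\,dt,\qquad\operatorname{Re}\lambda\ge0.\tag{2.5}$$

The functions $1/\phi_q^\pm$ are Bernstein functions, and

$$\phi_q^+(-\mathrm iu)\,\phi_q^-(\mathrm iu)=\frac q{q+\Psi(u)},\tag{2.6}$$

$$\int_0^\infty e^{-qt}\Phi_t(\lambda,\xi)\,dt=\frac{\phi_q^+(\lambda)\phi_q^-(\xi)}q.\tag{2.7}$$

We abbreviate $\phi^\pm=\phi_1^\pm$.

## 3. Observations.

3.1. *Time series data.* The sampling step is one. For $j=1,\dots,n$ we observe the close $X_j$ and the high $\sup_{j-1\le t\le j}X_t$ of the log-price. Equivalently, we observe

$$H^j=\sup_{j-1\le t\le j}X_t-X_{j-1},\qquad D^j=\sup_{j-1\le t\le j}X_t-X_j,\tag{3.1}$$

which are independent copies of $(H,D)$. By symmetry, lows can be used instead of highs.

3.2. *Time-changed data.* In Section 5 we also allow stochastic volatility. The log-price is then $X_{\mathcal T(t)}$, where $\mathcal T$ is an unobserved continuous nondecreasing process, independent of $X$, such that

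$$t_j:=\mathcal T(j)-\mathcal T(j-1)\in[1/R,R].$$

No stationarity or mixing is assumed. Given $\mathcal T$, the pairs $(H^j,D^j)$ are independent and distributed as $(H_{t_j},D_{t_j})$.

3.3. *Option data.* Suppose that $X$ is the log-price under the pricing measure. One-touch options paying at maturity one have forward prices $\mathrm P(H\ge x)$ for an upper barrier $x$ and, by duality, $\mathrm P(D\ge x)$ for a lower barrier $-x$.

## 4. Estimation of the characteristic exponent.

Throughout this section $X\in\mathcal P$ and the data are (3.1).

4.1. *Main idea.* Choose $A\ge1$ so that the probability in (2.3) with $x=A/2$ is at most $t/(4R)$ on $\mathcal P$. Fix $\zeta\in C_c^\infty(0,\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1/(2R),2A]$. Define

$$F_+(u)=\mathrm E[e^{\mathrm iuH}\zeta(D)],\qquad F_-(u)=\mathrm E[e^{-\mathrm iuD}\zeta(H)].$$

In contrast to the characteristic function of $X_1$, these functions decay slowly.

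LEMMA 4.1. *We have $|F_\pm(u)|\lesssim|\phi^\pm(\mp\mathrm iu)|$. Moreover, there are $c_*,U_*>0$, depending only on $\mathcal P$ and $\zeta$, such that*

$$|F_\pm(u)|\ge c_*/\langle u\rangle,\qquad|u|\ge U_*.$$

It remains to connect $F_\pm$ with $\psi$. Formula (2.6) does not do this, because it refers to an exponential time horizon. We replace it with an identity at a fixed time. For a function $f$ put

$$\|f\|_*=\int|f(v)||\widehat\zeta(v)|\,dv,\qquad\zeta_f^\pm(x)=\int f(\pm v)\widehat\zeta(v)e^{\mathrm ivx}\,dv.$$

Let $(H',D')$ be an independent copy of $(H,D)$, let $Z=H-D'$, and define

$$Kf(u)=\mathrm E\Big[(e^{\mathrm iuZ}-1)\big\{\zeta_f^-(D)\zeta(H')1_{\{Z>0\}}+\zeta(D)\zeta_f^+(H')1_{\{Z<0\}}\big\}\Big].\tag{4.1}$$

PROPOSITION 4.2. *For all $u\in\mathbb R$,*

$$\psi(u)F_+(u)F_-(u)=K\psi(u).\tag{4.2}$$

Equation (4.2) is linear in $\psi$, and its coefficients are expectations of observable quantities. Furthermore, $|Kf|\le2\|f\|_*$ and $\widehat\zeta$ decays faster than any power. The right-hand side therefore depends only weakly on the high frequencies of $\psi$. We estimate $\psi$ on a fixed interval from the closes and use (4.2) to extend it to the real line.

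4.2. *Truncation and construction of the estimate.* Let $\widetilde F_\pm$ be the empirical versions of $F_\pm$. Let $\widetilde K$ be obtained from (4.1) by averaging over the $\lfloor n/2\rfloor$ disjoint pairs of consecutive days. Fix $U_0\ge U_*$ with

$$4c_*^{-2}\int_{|u|>U_0}\langle u\rangle^2|\widehat\zeta(u)|\,du\le\tfrac12.$$

Put

$$\widetilde Tf(u)=\frac{\widetilde Kf(u)}{\widetilde F_+(u)\widetilde F_-(u)}\qquad\text{if }|u|>U_0\text{ and }|\widetilde F_+(u)\widetilde F_-(u)|\ge\frac{c_*^2}{2\langle u\rangle^2},$$

and $\widetilde Tf(u)=0$ otherwise. For every sample,

$$|\widetilde Tf(u)|\le4c_*^{-2}\langle u\rangle^2\|f\|_*,\qquad\|\widetilde Tf\|_*\le\tfrac12\|f\|_*.\tag{4.3}$$

By (2.2) there is an integer $m$ such that, throughout $\mathcal P$, $|\psi(u)-\psi(u')|\le1$ whenever $|u|,|u'|\le U_0$ and $|u-u'|\le U_0/m$. Let $\widetilde\varphi$ be the empirical characteristic function of the returns $H^j-D^j$, and set

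$$\widetilde\psi_0(u)=1_{\{|u|\le U_0\}}\sum_{k=1}^m\operatorname{Log}\frac{\widetilde\varphi(ku/m)}{\widetilde\varphi((k-1)u/m)}.$$

Here a term is replaced by zero if it is undefined or exceeds $2$ in modulus. Our estimate is

$$\widetilde\psi=\sum_{k\ge0}\widetilde T^k\widetilde\psi_0.$$

The series converges geometrically by (4.3). None of the tuning constants depends on $n$.

4.3. *Upper bounds.*

THEOREM 4.3. *For all $n\ge2$ and $u\in\mathbb R$,*

$$\sup_{\mathcal P}\mathrm E|\widetilde\psi(u)-\psi(u)|^2\lesssim\frac{(1+|u|)^6}n.$$

For comparison, the logarithm of the empirical characteristic function has asymptotic variance $(e^{2\operatorname{Re}\Psi(u)}-1)/n$.

Let $J$ and $J'$ be nondegenerate compact intervals in $\mathbb R\setminus\{0\}$, with $J$ in the interior of $J'$. For $s>0$, let $\mathcal P_s$ consist of the processes in $\mathcal P$ whose Lévy measure has a density $\nu(x)$ on $J'$ with Hölder norm $\|\nu\|_{C^s(J')}\le R$. Take a real kernel $\mathcal K\in C_c^\infty(-1,1)$ with integral one and vanishing moments of orders $1,\dots,\lfloor s\rfloor$. Put

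$$\widetilde\nu(x)=\operatorname{Re}\int\widetilde\psi(u)\,\widehat{\mathcal K}(u/U)\,e^{-\mathrm iux}\,du,\qquad U=n^{1/(2s+7)}.$$

COROLLARY 4.4. *As $n\to\infty$,*

$$\sup_{\mathcal P_s}\mathrm E\|\widetilde\nu-\nu\|_{L^2(J)}^2\lesssim n^{-2s/(2s+7)}.$$

REMARK 4.1. Other functionals inherit polynomial rates from Theorem 4.3. If $\int_{|x|\le1}|x|^\varrho\,\nu(dx)\le R$ for some $\varrho\in[0,2)$, then $-2\operatorname{Re}\widetilde\psi(U)/U^2$ estimates $a^2$ with error $O_{\mathrm P}(U^{\varrho-2}+Un^{-1/2})$. If $X\in\mathcal P$ satisfies (2.4) with $a=0$ and any drift, then $\log_2(\operatorname{Re}\widetilde\psi(2U)/\operatorname{Re}\widetilde\psi(U))$ with $U=n^{1/6}$ estimates $\alpha$ with error $O_{\mathrm P}(n^{-\varkappa/6})$. These two rates are not claimed to be optimal.

4.4. *Lower bounds.*

THEOREM 4.5. *If $R$ is large enough, then*

$$\liminf_{n\to\infty}\ \inf_{\check\nu}\ \sup_{\mathcal P_s}\ n^{2s/(2s+7)}\,\mathrm E\|\check\nu-\nu\|_{L^2(J)}^2>0,$$

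*where $\check\nu$ ranges over all estimators based on (3.1).*

In particular, the exponent $6$ in Theorem 4.3 cannot be lowered for any estimator, since this would improve the rate in Corollary 4.4.

## 5. Estimation of fractional order.

The optimal rates for $\alpha$ come from a simpler procedure. It uses the days on which the high is close to the opening price or to the closing price. We work in the model of Section 3.2, conditionally on $\mathcal T$. The data (3.1) correspond to $t_j=1$.

5.1. *Main idea.* For $\lambda\ge1$ put

$$M_+(\lambda)=\frac1n\sum_{j=1}^n\mathrm Ee^{-\lambda H_{t_j}},\qquad M_-(\lambda)=\frac1n\sum_{j=1}^n\mathrm Ee^{-\lambda D_{t_j}},$$

$$\mathcal Y(\lambda)=-\log M_+(\lambda)-\log M_-(\lambda).$$

Up to a small remainder, $\mathcal Y$ is the Poisson integral of $\log|1+\Psi|$ plus a term $d_0+d_1/\lambda$, and only that term depends on the time change. It is removed by passing to

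$$S(\lambda)=\mathcal Y(\lambda)-3\mathcal Y(2\lambda)+2\mathcal Y(4\lambda).$$

The same combination of Poisson kernels is

$$\omega(v)=\frac2\pi\Big(\frac1{1+v^2}-\frac6{4+v^2}+\frac8{16+v^2}\Big).$$

It satisfies

$$|\omega(v)|\lesssim v^2\wedge v^{-2},\qquad\int_0^\infty\omega(v)\,dv=0,\qquad\int_0^\infty\omega(v)\log v\,dv=\log2.\tag{5.1}$$

Up to normalization, the last two are the weight conditions of Belomestny (2010). Define

$$G(y,z)=-\int_0^\infty\omega(v)\log(1+yv^{-z})\,dv.$$

PROPOSITION 5.1. *On $\mathcal A_0$ and on $\mathcal A_1$ we have $M_\pm(\lambda)\asymp\lambda^{-\alpha_*/2}$ for $\lambda\ge1$. On $\mathcal A_0$,*

$$S(\lambda)=\alpha\log2+O(\lambda^{-\varkappa}).$$

*On $\mathcal A_1$, with $z=2-\alpha$ and $\rho=2\eta/a^2$,*

$$S(\lambda)=2\log2-G(\rho\lambda^{-z},z)+O(\lambda^{-z-\varkappa}).$$

5.2. *The estimate.* Define $\widetilde{\mathcal Y}$ and $\widetilde S$ by substituting $n^{-1}\sum_je^{-\lambda H^j}$ and $n^{-1}\sum_je^{-\lambda D^j}$ for $M_\pm(\lambda)$. On $\mathcal A_0$, let $\widetilde\alpha_\lambda$ be the projection of $\widetilde S(\lambda)/\log2$ onto $[\underline\alpha,\overline\alpha]$. On $\mathcal A_1$, let $\widetilde\alpha_\lambda=2-\widetilde z$, where $(\widetilde\rho,\widetilde z)$ is a measurable minimizer of

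$$\sum_{k\in\{1,2\}}\big|\widetilde S(k\lambda)-2\log2+G(\rho(k\lambda)^{-z},z)\big|$$

over $[2R^{-2},2R^2]\times[2-\overline\alpha,2-\underline\alpha]$.

LEMMA 5.2. *In both cases, for any values of $\widetilde{\mathcal Y}$ and all $\lambda\ge1$,*

$$|\widetilde\alpha_\lambda-\alpha|\lesssim\lambda^{-\varkappa}+\lambda^{\alpha_*-\alpha}\max_{k\in\{1,2,4,8\}}|\widetilde{\mathcal Y}(k\lambda)-\mathcal Y(k\lambda)|.$$

5.3. *Adaptive procedure and upper bounds.* Put

$$r(\alpha)=2\varkappa+2(\alpha_*-\alpha)+\frac{\alpha_*}2=\begin{cases}2\varkappa+\alpha/2,&\text{on }\mathcal A_0,\\2\varkappa+5-2\alpha,&\text{on }\mathcal A_1.\end{cases}$$

The best choice $\lambda=n^{1/r(\alpha)}$ depends on $\alpha$, so we proceed in two steps. First compute a pilot estimate $\alpha^\circ$ from the first half of the sample with $\lambda=n^{1/5}$. Then compute $\widehat\alpha$ from the second half with $\lambda=n^{1/r(\alpha^\circ)}$.

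THEOREM 5.3. *For $\iota\in\{0,1\}$,*

$$\lim_{C\to\infty}\ \limsup_{n\to\infty}\ \sup\ \mathrm P\big(|\widehat\alpha-\alpha|>Cn^{-\varkappa/r(\alpha)}\big)=0,$$

*where the supremum is over $\mathcal A_\iota$ and over all time changes of Section 3.2.*

5.4. *Lower bounds.* These rates are optimal locally in $\alpha$, even without a time change.

THEOREM 5.4. *Let $\iota\in\{0,1\}$ and $\alpha_0\in(\underline\alpha,\overline\alpha]$, and let $R$ be large enough. There is $c>0$ such that*

$$\liminf_{n\to\infty}\ \inf_{\check\alpha}\ \sup\ \mathrm P\big(|\check\alpha-\alpha|\ge cn^{-\varkappa/r(\alpha_0)}\big)\ge\tfrac14.$$

*The infimum is over all estimators based on (3.1), and the supremum is over the processes in $\mathcal A_\iota$ with $|\alpha-\alpha_0|\le1/\log n$.*

REMARK 5.1. Theorems 4.5 and 5.4 concern highs and closes. If lows are recorded too, the upper bounds remain valid, but we do not claim that they remain optimal. All our results assume that the recorded high is the supremum of the continuous time path.

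5.5. *Calibration.* Since $\widetilde\alpha_\lambda$ uses only the marginal laws of $H$ and $D$, it also applies to the option data of Section 3.3.

COROLLARY 5.5. *Let $X\in\mathcal A_\iota$, and suppose that both one-touch price curves are known up to a uniform error $\varepsilon$. Compute $\widetilde{\mathcal Y}$ from the Laplace transforms of these curves and take $\lambda=\varepsilon^{-1/3}$. Then $|\widetilde\alpha_\lambda-\alpha|\lesssim\varepsilon^{\varkappa/3}$ as $\varepsilon\to0$.*

# APPENDIX

The proofs use Lemmas A.1–A.4, which are established independently in Section A.8.

**A.1. Proof of Lemma 4.1.** By duality it suffices to consider $F_+$. Take $t=1$ and $\xi=-\mathrm iv$ in (A.11), and integrate against $\widehat\zeta(v)$. Replacing $\exp\ell_q^+(\lambda)$ by one and using (A.12), we get

$$\mathrm E[e^{-\lambda H}\zeta(D)]=\phi^+(\lambda)\big(c_\zeta+O(\langle\lambda\rangle^{-\epsilon})\big),\qquad\operatorname{Re}\lambda\ge0,\tag{A.1}$$

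where $c_\zeta$ does not depend on $\lambda$ and $|c_\zeta|\lesssim1$. This proves the upper bound.

By (P3), (2.3) and the choice of $A$, there is $t_0\in(0,1)$, depending only on $\mathcal P$, such that

$$\mathrm P\big(1/(2R)\le-X_{1-t}\le A\big)\ge1/(2R),\qquad t\le t_0.$$

Also $\mathrm P(D_{e_1}\le A)\ge3/4$. For real $\lambda>0$, the first identity in (A.14) and then (A.15) give

$$\mathrm E[e^{-\lambda H}\zeta(D)]\ge\frac1{2R}\int_0^{t_0}\mathrm E[e^{-\lambda H_t};\ D_t\le A]\,dt\gtrsim\phi^+(\lambda).$$

Letting $\lambda\to\infty$ in (A.1) yields $c_\zeta\gtrsim1$.

Every Bernstein function $B$ satisfies $|B(\lambda)|\lesssim\langle\lambda\rangle B(1)$ for $\operatorname{Re}\lambda\ge0$, because $|1-e^{-\lambda x}|\lesssim\langle\lambda\rangle(1-e^{-x})$. Since $\phi^+(1)\ge3e^{-A}/4$, we obtain $|\phi^+(-\mathrm iu)|\gtrsim1/\langle u\rangle$. The lower bound now follows from (A.1). □

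**A.2. Proof of Proposition 4.2.** Let $\mathcal L^\pm$ be the generators of $\pm X$, so that $\zeta_\psi^\pm=\mathcal L^\pm\zeta$. We first show that for $g,h\in C_c^\infty(0,\infty)$, extended by zero,

$$\mathrm E[\mathcal L^+g(H)\,h(D)]=\mathrm E[g(H)\,\mathcal L^-h(D)].\tag{A.2}$$

Let $X_s^\circ=X_{1+s}-X_1$, with associated pair $(H_s^\circ,D_s^\circ)$. Then

$$H_{1+s}=H+(H_s^\circ-D)^+,\qquad D_{1+s}=D-X_s^\circ+(H_s^\circ-D)^+.$$

Compare $g(H_{1+s})h(D_{1+s})$ with $g(H)h(D-X_s^\circ)$. They agree if $H_s^\circ\le D$. Otherwise $D-X_s^\circ<D_{1+s}=D_s^\circ$, and both vanish unless $D_s^\circ\ge\delta:=\min\operatorname{supp}h$. Their difference is thus at most $C(1\wedge H_s^\circ)1_{\{D_s^\circ\ge\delta\}}$.

By (2.3), $\mathrm P(D_s^\circ\ge\delta)=O(s)$. For fixed $\epsilon>0$, the event $\{H_s^\circ>\epsilon,\ D_s^\circ\ge\delta\}$ requires a passage above $\epsilon$ followed by an oscillation of size at least $\delta$. By the strong Markov property its probability is $O(s^2)$. As $\epsilon$ is arbitrary, the expected difference is $o(s)$.

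Hence the right derivative of $t\mapsto\mathrm E[g(H_t)h(D_t)]$ at $t=1$ equals the right-hand side of (A.2). The same argument for $-X$ and duality show that it also equals the left-hand side.

Now take $g\in C_c^\infty(0,\infty)$. Applying (A.2) to $g(\cdot-D')$ and $\zeta$, conditionally on $(H',D')$, gives

$$\mathrm E[\mathcal L^+g(Z)\,\zeta(D)\zeta(H')]=\mathrm E[g(Z)\,\mathcal L^-\zeta(D)\,\zeta(H')].$$

For $g\in C_c^\infty(-\infty,0)$, condition on $(H,D)$ and apply (A.2) to $\zeta$ and $g(H-\cdot)$. This gives

$$\mathrm E[\mathcal L^+g(Z)\,\zeta(D)\zeta(H')]=\mathrm E[g(Z)\,\zeta(D)\,\mathcal L^+\zeta(H')].$$

These two equalities say that the tempered distribution

$$g\mapsto\int\widehat g(u)\,[\psi F_+F_--K\psi](u)\,du$$

is supported at the origin. So the continuous function $\psi F_+F_--K\psi$ is a polynomial. It is bounded, because $|K\psi|\le2\|\psi\|_*$ and, by Lemma 4.1 and (2.6), $|\psi F_+F_-|\lesssim|\Psi|/|1+\Psi|\le1$. It vanishes at $u=0$ and hence everywhere. □

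**A.3. Proofs of Theorem 4.3 and Corollary 4.4.** Put $e=\widetilde\psi_0+\widetilde T\psi-\psi$. We claim that $\mathrm E|e(u)|^2\lesssim\langle u\rangle^6/n$.

Let $|u|\le U_0$, so that $e=\widetilde\psi_0-\psi$. On this interval $|e^{\psi}|\gtrsim1$. By Chebyshev's inequality, all the values $\widetilde\varphi(ku/m)$ have relative error at most $1/4$ outside an event of probability $O(1/n)$. In that case no term of $\widetilde\psi_0$ is discarded, the principal branches are the correct ones, and

$$|e(u)|\lesssim\sum_{k=1}^m|\widetilde\varphi(ku/m)-e^{\psi(ku/m)}|.$$

On the exceptional event $e(u)$ is bounded. This proves the claim for $|u|\le U_0$.

Let $|u|>U_0$. By Lemma 4.1, both inequalities $|\widetilde F_\pm(u)-F_\pm(u)|\le|F_\pm(u)|/4$ hold outside an event of probability $O(\langle u\rangle^2/n)$. On that exceptional event $|e(u)|\lesssim\langle u\rangle^2$ by (4.3). Off it there is no truncation, and (4.2) gives

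$$e=\frac{\widetilde K\psi-K\psi}{\widetilde F_+\widetilde F_-}+\psi\Big(\frac{F_+F_-}{\widetilde F_+\widetilde F_-}-1\Big).$$

Consequently,

$$|e|\lesssim\langle u\rangle^2|\widetilde K\psi-K\psi|+\langle u\rangle^3\big(|\widetilde F_+-F_+|+|\widetilde F_--F_-|\big).$$

Each difference on the right is a centered average of bounded independent variables. The claim follows.

Since $\widetilde\psi-\psi=e+\widetilde T(\widetilde\psi-\psi)$, (4.3) implies $\|\widetilde\psi-\psi\|_*\le2\|e\|_*$, and then

$$|\widetilde\psi(u)-\psi(u)|\le|e(u)|+C\langle u\rangle^2\|e\|_*.$$

Minkowski's inequality and the rapid decay of $\widehat\zeta$ give $\mathrm E\|e\|_*^2\lesssim1/n$. This proves the theorem.

For $x\in J$ and large $U$, the function $g_x(y)=U\mathcal K(U(y-x))$ is supported in $J'$. Therefore

$$\int\psi(u)\widehat{\mathcal K}(u/U)e^{-\mathrm iux}\,du=\mathcal L^+g_x(0)=\int g_x\,d\nu=\nu(x)+O(U^{-s}).$$

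By Plancherel's identity and the theorem, the risk of $\widetilde\nu$ is $O(U^{-2s}+U^7/n)$. □

**A.4. Proof of Theorem 4.5.** The base model is $\Psi_0(u)=u^2+|u|$, with Lévy density $\nu_0(x)=1/(\pi x^2)$. Divide $J$ into $M$ equal intervals with left endpoints $x_j$. Fix a nonzero $B\in C_c^\infty(0,|J|)$. For $\sigma\in\{0,1\}^M$, let $V$ be the odd function supported in $J\cup(-J)$ that equals

$$cM^{-s-3}\sum_j\sigma_jB(M(x-x_j))$$

on $J$. Then $V'''$ is even and has integral zero. For small $c$ and large $M$, the Lévy density $\nu_0+V'''$ defines a process in $\mathcal P_s$ with exponent

$$\Psi=\Psi_0-\vartheta\ge u^2,\qquad\vartheta(u)=\int e^{\mathrm iux}V'''(x)\,dx.$$

Here $|\vartheta|+|\vartheta'|\lesssim M^{-s}$, which also ensures (P3). By Plancherel's identity,

$$\varepsilon^2:=\int(|\vartheta|^2+|\vartheta'|^2)\langle u\rangle^{-6}\,du\lesssim\|V\|_2^2\lesssim c^2M^{-2s-6}.\tag{A.3}$$

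We verify the assumptions of Lemma A.4 with $\alpha=1$, $\alpha_*=2$ and $N=1$. In this case $\|f\|_{(0)}\asymp\|\langle x\rangle f\|_{L^2(0,\infty)}$, which dominates the $L^1$ norm. Young's inequality and the bound $|f*g(x)|\le\sqrt x\,\|f\|_\infty\|g\|_2$ give

$$\|f*g\|_{(0)}\lesssim\|f\|_{(0)}\|g\|_{(0)},\qquad\|f*g\|_{(1)}\lesssim(\|f\|_\infty+\|f\|_{(0)})\|g\|_{(0)}.\tag{A.4}$$

For an even function $g$ with $g,g'\in L^2$, let $l[g]$ be the restriction of $\widehat g$ to $(0,\infty)$. Then

$$\int_0^\infty e^{-\lambda x}l[g](x)\,dx=\frac1\pi\int_0^\infty\frac{\lambda g(u)}{\lambda^2+u^2}\,du,\qquad\|l[g]\|_{(0)}\lesssim\|g\|_2+\|g'\|_2.\tag{A.5}$$

Fix $q\in\Gamma_0$, so that $|q+\Psi|\asymp|q|+\Psi$. Put

$$g=\log\frac{1+u^2}{q+\Psi},\qquad l=l[g],\qquad m=-l\Big[\frac1{q+\Psi}\Big].$$

A subscript $0$ marks the same objects for $\Psi_0$. We have $|g|\lesssim\log(2+|q|)$ everywhere, $|g|\lesssim(|q|+|u|)/u^2$ for $u^2\ge C|q|$, and $|g'|\lesssim1/\langle u\rangle$. Hence $\|l\|_{(0)}\lesssim|q|^{1/2}$. Similarly, $\|m\|_\infty+\|m\|_{(0)}\lesssim1$.

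Let $\mathsf e(x)=e^{-x}$ on $(0,\infty)$, and let $\exp^*$ denote the convolution exponential. Since

$$\frac1\pi\int_0^\infty\frac{\lambda\log(1+u^2)}{\lambda^2+u^2}\,du=\log(1+\lambda),$$

(A.5) shows that the functions $W_q$ and $\partial_qW_q$ of (A.18) are the Laplace transforms of

$$w=\mathsf e*\exp^*(l)\qquad\text{and}\qquad w*m.$$

By (A.4), $\|w\|_\infty+\|w\|_{(0)}+\|w*m\|_{(1)}\lesssim e^{C|q|^{1/2}}$.

We turn to the differences. The function $\delta g=g-g_0=\int_0^1\vartheta/(q+\Psi_0-t\vartheta)\,dt$ satisfies

$$|\delta g|+|(\delta g)'|\lesssim(|\vartheta|+|\vartheta'|)\langle u\rangle^{-2}.$$

Put $y(x)=\int_{-\infty}^xe^{z-x}\,\widehat{\delta g}(z)\,dz$. Its Fourier transform is $\delta g(u)/(1-\mathrm iu)$, so $\|\langle x\rangle y\|_2\lesssim\varepsilon$. Because $\delta g$ is even,

$$y(0)=\frac1{2\pi}\int\frac{\delta g(u)}{1+u^2}\,du=O(\varepsilon).$$

Thus $\mathsf e*(l-l_0)=y-y(0)\mathsf e$ has $\|\cdot\|_{(0)}$ norm $O(\varepsilon)$. The difference $1/(q+\Psi)-1/(q+\Psi_0)$ and its derivative are $O((|\vartheta|+|\vartheta'|)\langle u\rangle^{-4})$, so $\|m-m_0\|_{(0)}\lesssim\varepsilon$ as well. Now apply (A.4) to

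$$w-w_0=\mathsf e*(l-l_0)*\int_0^1\exp^*\big(l_0+t(l-l_0)\big)\,dt,$$

$$w*m-w_0*m_0=(w-w_0)*m_0+w*(m-m_0).$$

This gives the remaining assumptions of Lemma A.4.

By that lemma and (A.3), the Kullback–Leibler divergence of each $n$-sample model from the base model is $O(nc^2M^{-2s-6})$. For $M=\lceil n^{1/(2s+7)}\rceil$ this is $O(c^2M)$. The Varshamov–Gilbert lemma provides at least $2^{M/8}$ vectors $\sigma$, including zero, at mutual Hamming distance at least $M/8$. The corresponding Lévy densities are separated by a multiple of $cM^{-s}$ in $L^2(J)$. For small $c$, Fano's method [Tsybakov (2009), Theorem 2.5] completes the proof. □

**A.5. Proof of Proposition 5.1.** Let $\gamma=\varkappa$ on $\mathcal A_0$ and $\gamma=2-\underline\alpha+\varkappa$ on $\mathcal A_1$. In both cases $\gamma<\beta$. Take $\xi=0$ in (A.11) and expand $\exp\ell_q^+(\lambda)$ using (A.12) and (A.13). Uniformly in $t\in[1/R,R+1]$,

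$$\mathrm Ee^{-\lambda H_t}=\phi^+(\lambda)\big(c_0(t)+c_1(t)/\lambda+O(\lambda^{-\gamma})\big),\qquad\lambda\ge1,\tag{A.6}$$

with bounded real coefficients.

The function $c_0$ is nonincreasing. For $k=\lceil R\rceil$ we have $\mathrm P(X_k<-1/R)\ge R^{-k}$, so $\mathrm P(X_{k-t}<0)\gtrsim1$ for $t$ in a fixed interval $[0,t_0]$. By (A.14) and (A.15),

$$k\,\mathrm Ee^{-\lambda H_k}\ge\int_0^{t_0}\mathrm Ee^{-\lambda H_t}\,\mathrm P(X_{k-t}<0)\,dt\gtrsim\phi^+(\lambda).$$

Hence $c_0\gtrsim1$ on $[1/R,R]$. The same statements hold for $D_t$. Average over the $t_j$, take logarithms and use (A.16). For large $\lambda$ we obtain $M_\pm\asymp\phi^\pm$ and

$$\mathcal Y(\lambda)=\frac2\pi\int_0^\infty\frac{\lambda\log|1+\Psi(u)|}{\lambda^2+u^2}\,du+d_0+\frac{d_1}\lambda+O(\lambda^{-\gamma}).$$

Therefore

$$S(\lambda)=\int_0^\infty\omega(v)\log|1+\Psi(\lambda v)|\,dv+O(\lambda^{-\gamma}).$$

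By (2.4), for all $u>0$,

$$\log|1+\Psi(u)|=\log(a^2u^2/2+\eta u^\alpha)+O(u^{\alpha-\alpha_*-\varkappa}).$$

Indeed, for large $u$ the drift term is imaginary and changes the logarithm of the modulus by $O(b^2u^{2-2\alpha_*})$, which is of the stated order in both classes. For bounded $u$ the difference is $O(1+|\log u|)$. Both formulas for $S$ now follow from (5.1).

Finally, (A.16) gives $\phi^+(\lambda)\phi^-(\lambda)\asymp\lambda^{-\alpha_*}$. By (2.2) and (2.4), $|\arg(1+\Psi(u))|\lesssim u^p\wedge u^{-\epsilon}$ for some $\epsilon>0$. So (A.17) gives $\phi^+\asymp\phi^-$, and $M_\pm(\lambda)\asymp\lambda^{-\alpha_*/2}$ for large $\lambda$. For $\lambda$ in a bounded range, monotonicity gives $M_\pm\asymp1$, and all assertions are then trivial. □

**A.6. Proofs of Lemma 5.2, Theorem 5.3 and Corollary 5.5.** On $\mathcal A_0$ the lemma is immediate from Proposition 5.1. Consider $\mathcal A_1$. For $0<z<2$,

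$$g_0(z):=-\int_0^\infty\omega(v)v^{-z}\,dv=-\frac{(1-2^{-z})(1-2^{1-z})}{\cos(\pi z/2)}>0,$$

with $g_0(1)=(\log2)/\pi$. This follows by termwise integration for $z<1$ and by analytic continuation in general.

By dominated convergence, $G/y\to g_0$, $\partial_yG\to g_0$ and $\partial_zG/y\to g_0'$ as $y\to0$, uniformly in $z\in[2-\overline\alpha,2-\underline\alpha]$. Hence the Jacobian of the map

$$(t,z)\mapsto\Big(\log G(e^t,z),\ \log\frac{G(e^t,z)}{G(2^{-z}e^t,z)}\Big)$$

converges uniformly as $t\to-\infty$. The limit is a bounded upper triangular matrix with diagonal $(1,\log2)$. Integrating the Jacobian along segments shows that the map has a Lipschitz inverse on a half-strip $t\le t_*$.

Let $\delta$ be the right-hand side of the lemma. We may assume that $\delta$ is small, so that $\lambda$ is large. By Proposition 5.1 and the minimizing property, the two fitted values of $G$ differ from the true ones by $O(\lambda^{-z}\delta)$. The true values are $\asymp\lambda^{-z}$, so the logarithms differ by $O(\delta)$. Apply the Lipschitz inverse at $(\log(\rho\lambda^{-z}),z)$ and $(\log(\widetilde\rho\lambda^{-\widetilde z}),\widetilde z)$. This gives $|\widetilde z-z|\lesssim\delta$ and proves the lemma.

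Given $\mathcal T$, the empirical version of $M_\pm(\lambda)$ has variance at most $M_\pm(2\lambda)/n$. Its relative error is thus $O_{\mathrm P}(\lambda^{\alpha_*/4}n^{-1/2})$. If $\lambda^{r(\alpha)}\lesssim n$, this tends to zero, and the lemma yields

$$|\widetilde\alpha_\lambda-\alpha|=O_{\mathrm P}\Big(\lambda^{-\varkappa}\big(1+\sqrt{\lambda^{r(\alpha)}/n}\,\big)\Big)=O_{\mathrm P}(\lambda^{-\varkappa}),$$

uniformly in the model, the time change and $\lambda$.

Since $r(\alpha)<5$, we have $\alpha^\circ-\alpha=O_{\mathrm P}(n^{-\varkappa/5})$. Hence $n^{1/r(\alpha^\circ)}/n^{1/r(\alpha)}\to1$ in probability, uniformly. Conditioning on the first half of the sample proves the theorem.

For the corollary use $\mathrm Ee^{-\lambda H}=1-\lambda\int_0^\infty e^{-\lambda x}\mathrm P(H\ge x)\,dx$ and its analogue for $D$. They give $M_\pm$ up to an error $\varepsilon$, so $|\widetilde{\mathcal Y}-\mathcal Y|\lesssim\varepsilon\lambda^{\alpha_*/2}$ at the four relevant points. Apply the lemma and note that $\varkappa+3\alpha_*/2-\alpha<3$. □

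**A.7. Proof of Theorem 5.4.** Write $\alpha$ for $\alpha_0$. Put $M=n^{1/r(\alpha)}$ and $\delta=cM^{-\varkappa}$, and let $n$ be large. For $0\le\theta\le\delta$ define

$$\Psi_\theta(u)=\iota u^2+|u|^\alpha e^{-\theta h(u/M)},\qquad h(x)=\log(1+x^2/2)-\tfrac12\log(1+x^2).\tag{A.7}$$

As in Belomestny (2010), the slope of the exponent is changed beyond the frequency $M$. Here the change is made analytically.

*The models belong to $\mathcal A_\iota$.* The jump part of $\Psi_\theta$ is $f(u^2)$, where

$$f(s)=s^{\alpha/2}(1+s/M^2)^{\theta/2}(1+s/(2M^2))^{-\theta}.$$

For $\operatorname{Im}s>0$ we have $\arg s\ge\arg(1+s/M^2)\ge\arg(1+s/(2M^2))\ge0$. Hence $0\le\arg f(s)\le\arg s$ for small $\theta$. So $f$ is a complete Bernstein function [Schilling, Song and Vondraček (2012), Theorem 6.2], and $f(u^2)$ is the exponent of a subordinate Brownian motion.

Since

$$0\le h(x)-\log(|x|/2)\le\tfrac12\log(1+4/x^2)\lesssim|x|^{-\varkappa},$$

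(2.4) holds with order $\alpha-\theta$, with $\eta=(2M)^\theta\to1$, and with $|\tau(u)-1|\lesssim c|u|^{-\varkappa}$. Condition (P1) follows from

$$\int(x^2\wedge|x|^p)\,\nu(dx)\lesssim\int_0^1\Psi_\theta(u)u^{-1-p}\,du$$

and $\Psi_\theta\le\Psi_0$. Condition (P2) holds because $\alpha-\theta\ge\underline\alpha$, and (P3) holds because $\Psi_\theta\to\Psi_0$ pointwise.

*Reduction.* We shall verify the assumptions of Lemma A.4 for $\Psi=\Psi_\delta$ with

$$\varepsilon=\delta M^{\alpha-\alpha_*-\alpha_*/4}=cn^{-1/2}.\tag{A.8}$$

The $\chi^2$ divergence for one observation is then $O(c^2/n)$, with a constant independent of $c$. For small $c$, the laws of the two samples are at total variation distance at most $1/2$. Their fractional orders differ by $\delta$, so the two-point argument proves the theorem.

*Bounds in a sector.* Take $N=\lceil1/\alpha\rceil$, $\gamma_k=k/(2N)$ and $\epsilon=\alpha/16$. The function $\Psi_\theta$ extends analytically from $(0,\infty)$ to $|\arg u|\le\pi/12$. There $|\arg\Psi_\theta|\le\pi/6$ and $|h(x)|\lesssim\log(1+|x|^4)$. For $q\in\Gamma_0$ and $v=|u|$ we therefore have

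$$|q+\Psi_\theta(u)|\asymp|q|+\Lambda(v),\qquad\Lambda(v):=\iota v^2+v^\alpha\langle v/M\rangle^{-\theta},$$

$$|\partial_\theta\Psi_\theta(u)|\lesssim\Lambda(v)\,M^{\alpha-\alpha_*}\min\{(v/M)^2,(v/M)^\epsilon\}.$$

Rotate the ray of integration in (A.18) to $\arg u=\pm\pi/12$, with the sign of $\operatorname{Im}\lambda$. This extends the corresponding function $W_q^\theta$ to the sector $|\arg\lambda|\le13\pi/24$. The rotated kernel is bounded by a multiple of the kernel of

$$I[F]=\int_0^\infty\frac{|\lambda|F(v)}{|\lambda|^2+v^2}\,dv.$$

Note that $I[v^d]\lesssim|\lambda|^d$ for fixed $|d|<1$.

The rotated kernel in (A.18), including the factor $1/\pi$, has integral $1/2$. Since $\Lambda$ increases and $\Lambda(v)/v^2$ decreases,

$$\big|\log(q+\Psi_\theta(u))-\log(|q|+\Lambda(|\lambda|))\big|\le C+2\big|\log|u/\lambda|\big|.$$

It follows that

$$|W_q^\theta(\lambda)|\lesssim(1+\Lambda(|\lambda|))^{-1/2}\lesssim\langle\lambda\rangle^{-\alpha_*/2}\langle\lambda/M\rangle^{\theta/2}.$$

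For $k\le N$ we have $\gamma_k\le1/2$ and $(1+\Lambda(v))^{-k}\lesssim1\wedge v^{-\gamma_k}$. Differentiating under the integral gives

$$|\partial_q^k\log W_q^\theta|\lesssim I[1\wedge v^{-\gamma_k}]\lesssim\langle\lambda\rangle^{-\gamma_k},\qquad1\le k\le N,$$

and, for $0\le k\le N$,

$$\begin{aligned}|\partial_q^k\partial_\theta\log W_q^\theta|&\lesssim M^{\alpha-\alpha_*}I\big[v^{-\gamma_k}\min\{(v/M)^2,(v/M)^\epsilon\}\big]\\&\lesssim M^{\alpha-\alpha_*}\langle\lambda\rangle^{-\gamma_k}\min\{|\lambda|/M,(|\lambda|/M)^\epsilon\}.\end{aligned}$$

In the last step we bound the kernel by $|\lambda|/v^2$ if $|\lambda|\le M$, and use the second term of the minimum otherwise. Apply the product rule and integrate over $\theta\le\delta\le2\epsilon$. This yields

$$|\partial_q^kW_q^0|\lesssim\langle\lambda\rangle^{-\alpha_*/2-\gamma_k},\tag{A.9}$$

$$|\partial_q^k(W_q^\delta-W_q^0)|\lesssim\delta M^{\alpha-\alpha_*}\langle\lambda\rangle^{-\alpha_*/2-\gamma_k}\min\{|\lambda|/M,(|\lambda|/M)^{2\epsilon}\}.\tag{A.10}$$

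Fix $\sigma$ with $\alpha/2<\sigma<1\wedge\alpha$. On the rotated rays, $\log(1+\Psi_0/q)$ and its $q$-derivatives are $O(v^\sigma)$. Hence

$$|\partial_q^k(W_q^0(\lambda)-q^{-1/2})|\lesssim|\lambda|^\sigma$$

for $|\lambda|\le1$. For $|\lambda|>1$ the same bound follows from (A.9).

*Laplace inversion.* Let $F$ be analytic in our sector and bounded by a negative power of $\langle\lambda\rangle$. Then $F$ is the Laplace transform of $f(x)=(2\pi\mathrm i)^{-1}\int e^{\lambda x}F(\lambda)\,d\lambda$. The contour consists of the two boundary rays outside the circle $|\lambda|=1/x$ and the arc joining them within the sector. Constants integrate to zero along it. So if $|F-\mathrm{const}|\le B(|\lambda|)$ with $B(v)/v$ nonincreasing, then $|f(x)|\lesssim B(1/x)/x$.

In the notation of Lemma A.4, we obtain

$$|w_{q,k}(x)|\lesssim x^{\alpha_*/2+\gamma_k-1}1_{\{x\le1\}}+x^{-1-\sigma}1_{\{x>1\}},$$

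$$|\Delta_{q,k}(x)|\lesssim\delta M^{\alpha-\alpha_*}x^{-1}(x\wedge1)^{\alpha_*/2+\gamma_k}\min\{(Mx)^{-1},(Mx)^{-2\epsilon}\}.$$

Since $2\sigma>\alpha$, we have $\|w_{q,k}\|_{(k)}\lesssim1$. Since $4\epsilon<\alpha_*/2$ and $\alpha<2$,

$$\begin{aligned}\|\Delta_{q,k}\|_{(k)}^2&\lesssim\delta^2M^{2(\alpha-\alpha_*)}\Big(\int_0^1x^{\alpha_*/2-1}\min\{(Mx)^{-2},(Mx)^{-4\epsilon}\}\,dx+M^{-2}\Big)\\&\lesssim\delta^2M^{2(\alpha-\alpha_*)-\alpha_*/2}=\varepsilon^2.\end{aligned}$$

These are the assumptions of Lemma A.4. □

**A.8. Auxiliary results.** The first lemma passes from exponential to fixed time horizons. It does not require the range of $\Psi$ to lie in a sector.

LEMMA A.1. *There are $x_0,c,\epsilon>0$, depending only on $\mathcal P$, with the following property. Let $\Gamma=\{x_0-c|y|^{\beta/2}+\mathrm iy:y\in\mathbb R\}$. For $X\in\mathcal P$, $t>0$ and $\operatorname{Re}\lambda,\operatorname{Re}\xi\ge0$,*

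$$\Phi_t(\lambda,\xi)=\frac{\phi^+(\lambda)\phi^-(\xi)}{2\pi\mathrm i}\int_\Gamma\exp\{qt+\ell_q^+(\lambda)+\ell_q^-(\xi)\}\,dq,\tag{A.11}$$

*with functions $\ell_q^\pm$ satisfying*

$$|\ell_q^\pm(\lambda)|\lesssim\langle q\rangle^{\beta/4}\langle\lambda\rangle^{-\epsilon}.\tag{A.12}$$

*For each $\gamma\in(0,\beta)$ there are numbers $b_q=O(\langle q\rangle^2)$ such that*

$$|\ell_q^\pm(\lambda)-b_q/\lambda|\lesssim\langle q\rangle^2\lambda^{-\gamma},\qquad\lambda\ge1.\tag{A.13}$$

PROOF. For real $q\ge1$ put

$$\ell_q^\pm(\lambda)=\int_0^\infty\frac{e^{-qt}-e^{-t}}t\,\mathrm E[e^{-\lambda|X_t|};\ \pm X_t>0]\,dt.$$

By (P2), $X_t$ has a density, so Frullani's integral gives $\ell_q^+(0)+\ell_q^-(0)=-\log q$. By (2.5), the right-hand side of (2.7) equals

$$\phi^+(\lambda)\phi^-(\xi)\exp\{\ell_q^+(\lambda)+\ell_q^-(\xi)\}.$$

For $\operatorname{Re}\lambda>0$, Fourier inversion and Frullani's integral give

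$$\ell_q^\pm(\lambda)=\frac1{2\pi}\int\frac{g_q(v)}{\lambda\pm\mathrm iv}\,dv,\qquad g_q=\operatorname{Log}(1+\Psi)-\operatorname{Log}(q+\Psi).$$

Fubini's theorem applies because of (P2).

We continue this formula in $q$. By (P2) and (2.2), $\operatorname{Re}\Psi\ge c|\operatorname{Im}\Psi|^{\beta/2}-C$ with some $c\le1/2$. Put $x_0=C+2$ and

$$\Omega=\{x+\mathrm iy:x\ge x_0-c|y|^{\beta/2}\}.$$

If $q\in\Omega$ and $|\operatorname{Im}(q+\Psi(v))|\le1$, then $\operatorname{Re}(q+\Psi(v))\ge1$. Thus $q+\Psi(v)$ always has distance at least one from $(-\infty,0]$. So $g_q$ is analytic in $q$ near $\Omega$, and

$$|g_q(v)|\lesssim\log(2+|q|)\min\{1,\langle q\rangle\langle v\rangle^{-\beta}\},$$

$$|g_q(v+h)-g_q(v)|\lesssim\log(2+|q|)\,\langle v\rangle|h|^p,\qquad|h|\le1.$$

Bound the minimum by its second term raised to the power $\beta/8$, and interpolate between the two inequalities. For some $\epsilon\in(0,1/2)$ we get

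$$|g_q(v)|+|h|^{-\epsilon}|g_q(v+h)-g_q(v)|\lesssim\langle q\rangle^{\beta/4}\langle v\rangle^{-2\epsilon}.$$

Split the Cauchy integral at distance one from $v_0=\mp\operatorname{Im}\lambda$, and subtract $g_q(v_0)$ in the inner part. The inner part is $O(\langle q\rangle^{\beta/4}\langle\lambda\rangle^{-2\epsilon})$. The outer part obeys the same bound with an extra factor $\log(2+|\lambda|)$. This decomposition also shows that $\ell_q^\pm$ extends continuously to $\operatorname{Re}\lambda=0$ and remains analytic in $q$. We have proved (A.12) on $\Omega$.

Multiply (2.7) by $e^{qt+\delta q^2}/(2\pi\mathrm i)$ and integrate along $\operatorname{Re}q=x_0$. The left-hand side becomes the Gaussian smoothing of $s\mapsto\Phi_s$ at $t$, with variance $2\delta$. On the right, the factor $e^{\delta q^2}$ allows us to move the contour to $\Gamma$. Now let $\delta\to0$. By (A.12), dominated convergence and the continuity of $\Phi_t$ in $t$, we obtain (A.11).

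For (A.13), use $|g_q(v)|\lesssim\langle q\rangle^2\langle v\rangle^{-\beta}$. If $\beta\le1$, take $b_q=0$ and note that $|\lambda\pm\mathrm iv|^{-1}\le\lambda^{-\gamma}|v|^{\gamma-1}$. If $\beta>1$, we may assume $\gamma\ge1$. Take $b_q=(2\pi)^{-1}\int g_q$ and note that $|(\lambda\pm\mathrm iv)^{-1}-\lambda^{-1}|\le\lambda^{-\gamma}|v|^{\gamma-1}$. □

The first identity in the next lemma is one step of the stick-breaking representation of Pitman and Uribe Bravo (2012).

LEMMA A.2. *Let $P_t(dx,dy)$ and $N_t(dx,dy)$ be the laws of $(H_t,D_t)$ and of $(X_t^+,X_t^-)$. Then*

$$tP_t=\int_0^tP_{t-s}*N_s\,ds,\qquad xP_t=\int_0^tP_{t-s}*(xN_s)\,\frac{ds}s.\tag{A.14}$$

*For each $t_0>0$ there is $c(t_0)>0$, independent of the process, such that for bounded nonincreasing $f,g\ge0$,*

$$\int_0^{t_0}\mathrm E[f(H_t)g(D_t)]\,dt\ge c(t_0)\,\mathrm Ef(H_{e_1})\,\mathrm Eg(D_{e_1}).\tag{A.15}$$

PROOF. By (2.5), the logarithmic derivatives of (2.7) in $q$ and in $\lambda$ are

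$$-\int_0^\infty e^{-qs}\,\mathrm Ee^{-\lambda X_s^+-\xi X_s^-}\,ds\qquad\text{and}\qquad-\int_0^\infty e^{-qs}\,\mathrm E[X_s^+e^{-\lambda X_s^+}]\,\frac{ds}s.$$

Uniqueness of Laplace transforms and continuity in $t$ give (A.14).

Both $H_t$ and, by duality, $D_t$ are stochastically increasing in $t$. So $m(q)=\mathrm Ef(H_{e_q})\,\mathrm Eg(D_{e_q})$ is nondecreasing. For $q>1$ we have $1_{\{t\le t_0\}}\ge e^{-qt}-e^{-(q-1)t_0}e^{-t}$. The left-hand side of (A.15) is therefore at least

$$m(q)/q-e^{-(q-1)t_0}m(1)\ge\big(1/q-e^{-(q-1)t_0}\big)m(1).$$

The last factor in parentheses is positive for large $q$. □

The following formulas are forms of the classical identity of Baxter and Donsker (1957).

LEMMA A.3. *Under (P1), for $\lambda>0$,*

$$\log\big(\phi^+(\lambda)\phi^-(\lambda)\big)=-\frac2\pi\int_0^\infty\frac{\lambda\log|1+\Psi(u)|}{\lambda^2+u^2}\,du,\tag{A.16}$$

$$\log\frac{\phi^+(\lambda)}{\phi^-(\lambda)}=\frac2\pi\int_0^\infty\frac{\lambda^2\arg(1+\Psi(u))}{u(\lambda^2+u^2)}\,du.\tag{A.17}$$

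PROOF. The measure $\Pi=\int_0^\infty t^{-1}e^{-t}\,\mathrm P(X_t\in\cdot)\,dt$ integrates $|x|\wedge|x|^p$. By (2.5) and (2.6),

$$\log\phi^\pm(\lambda)=-\int_{\pm x>0}(1-e^{-\lambda|x|})\,\Pi(dx),\qquad\operatorname{Log}(1+\Psi(u))=\int(1-e^{\mathrm iux})\,\Pi(dx).$$

Insert

$$1-e^{-\lambda|x|}=\frac2\pi\int_0^\infty\frac{\lambda(1-\cos ux)}{\lambda^2+u^2}\,du=\frac2\pi\int_0^\infty\frac{\lambda^2\sin u|x|}{u(\lambda^2+u^2)}\,du$$

and apply Fubini's theorem. □

The last lemma is the tool for both lower bounds. For a real exponent $\Psi$ satisfying (P1), define

$$W_q(\lambda)=\exp\Big\{-\frac1\pi\int_0^\infty\frac{\lambda\log(q+\Psi(u))}{\lambda^2+u^2}\,du\Big\}.\tag{A.18}$$

Let $W_q^0$ correspond to $\Psi_0(u)=\iota u^2+|u|^\alpha$, where $\iota\in\{0,1\}$. As before, $\alpha_*=\alpha$ if $\iota=0$ and $\alpha_*=2$ if $\iota=1$. Put $\Gamma_0=\{1+ve^{\pm2\pi\mathrm i/3}:v\ge0\}$. For a fixed integer $N\ge1$ and $0\le k\le N$, let

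$$\|f\|_{(k)}^2=\int_0^1|f(x)|^2x^{1-\alpha_*/2-k/N}\,dx+\int_1^\infty|f(x)|^2x^{1+\alpha}\,dx.$$

LEMMA A.4. *Suppose that for $q\in\Gamma_0$ and $0\le k\le N$, the functions $\partial_q^kW_q^0$ and $\partial_q^k(W_q-W_q^0)$ are Laplace transforms of jointly measurable functions $w_{q,k}(x)$ and $\Delta_{q,k}(x)$. Suppose that, for some $\varepsilon\le1$,*

$$\|w_{q,k}\|_{(k)}\lesssim e^{C|q|^{1/2}},\qquad\|\Delta_{q,k}\|_{(k)}\lesssim\varepsilon e^{C|q|^{1/2}}.$$

*Then the laws $P$ and $P^0$ of $(H,D)$ under $\Psi$ and $\Psi_0$ satisfy $\chi^2(P,P^0)\lesssim\varepsilon^2$.*

PROOF. By symmetry and (A.16) applied to $\Psi/q$, the right-hand side of (2.7) is $W_q(\lambda)W_q(\xi)$ for $\lambda,\xi>0$. This is analytic and $O(1/|q|)$ on and to the right of $\Gamma_0$. Invert it as in Lemma A.1 and integrate by parts $N$ times:

$$\Phi_1(\lambda,\xi)=\frac{(-1)^N}{2\pi\mathrm i}\sum_{k=0}^N\binom Nk\int_{\Gamma_0}e^q\,\partial_q^kW_q(\lambda)\,\partial_q^{N-k}W_q(\xi)\,dq.$$

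The norms $\|\cdot\|_{(k)}$ dominate the $L^1$ norm. By uniqueness of Laplace transforms, $P$ and $P^0$ have densities $f$ and $f_0$. Their difference is given by the same sum, with the product of derivatives replaced by

$$\Delta_{q,k}\otimes w_{q,N-k}+w_{q,k}\otimes\Delta_{q,N-k}+\Delta_{q,k}\otimes\Delta_{q,N-k}.$$

With $\bar x=x\wedge1$, we claim that almost everywhere

$$f_0(x,y)\gtrsim(\bar x\bar y)^{\alpha_*/2-1}(\bar x+\bar y)\,\langle x\rangle^{-1-\alpha}\langle y\rangle^{-1-\alpha}.\tag{A.19}$$

Since $\bar x+\bar y\ge\bar x^{k/N}\bar y^{(N-k)/N}$, this implies

$$\|g_1\otimes g_2\|_{L^2(1/f_0)}\lesssim\|g_1\|_{(k)}\|g_2\|_{(N-k)}.$$

As $|e^q|\lesssim e^{-|q|/2}$ on $\Gamma_0$, Minkowski's inequality then proves the lemma.

It remains to show (A.19). Let $p_s$ be the density of $X_s$ under $\Psi_0$. The positivity and the tail behavior of the symmetric stable density give $p_s(z)\gtrsim\langle z\rangle^{-1-\alpha}$ for $s\in[1/8,1]$. Scaling gives $p_s(z)\gtrsim1/z$ for small $z>0$ and $s\in[z^{\alpha_*},2z^{\alpha_*}]$. For $\iota=1$ we use here that $X_s/\sqrt s$ is a Gaussian variable plus an independent tight one. Consequently,

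$$\int_0^{1/4}\frac zs\,p_s(z)\,ds\gtrsim\langle z\rangle^{-\alpha},\qquad z>0.$$

Apply the second identity in (A.14) to $P_1$, and then the first one to $P_{1-s}$. This gives

$$\begin{aligned}xf_0(x,y)&\ge\int_0^{1/4}\!\!\int_0^{1/4}\mathrm E\Big[\frac{x-H_t}s\,p_s(x-H_t)\,p_{1-s-t}(y-D_t);\ H_t<x,\ D_t<y\Big]\,ds\,dt\\&\gtrsim\langle x\rangle^{-\alpha}\langle y\rangle^{-1-\alpha}\,\mathrm P(H_{e_1}<x)\,\mathrm P(D_{e_1}<y),\end{aligned}$$

where the last step uses (A.15).

By dominated convergence in (A.18), $\phi^\pm(\lambda)=W_1^0(\lambda)\sim\lambda^{-\alpha_*/2}$ as $\lambda\to\infty$. Karamata's Tauberian theorem shows that the two probabilities are $\gtrsim\bar x^{\alpha_*/2}$ and $\gtrsim\bar y^{\alpha_*/2}$. This proves (A.19) with $\bar y$ in place of $\bar x+\bar y$. By duality $f_0$ is symmetric, and (A.19) follows. □
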